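# An exponential separation of Frege from extended Frege in Łukasiewicz logic and other substructural logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give explicit tautologies of size $O(n^2\log n)$ that require proofs of size $2^{\Omega(n)}$ in every Frege system for Łukasiewicz logic, but have extended Frege proofs of polynomial size. The same holds for product logic, BL, MTL, and every axiomatic extension of MTL that proves no contraction law $p^k\to p^{k+1}$. For derivations from hypotheses, the separation holds in every logic between the full Lambek calculus and Łukasiewicz logic. The results are unconditional. The proof uses neither interpolation nor Boolean circuit lower bounds.

## 1. Introduction

Two central problems of proof complexity [5, 13] are to prove superpolynomial lower bounds for Frege systems and to separate Frege from extended Frege (EF). Both are open for classical logic. For non-classical logics, the best previous results are as follows.

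- Hrubeš [9] proved exponential lower bounds on the number of lines in Frege proofs for intuitionistic logic and several modal logics.
- Jeřábek [11] extended them to all superintuitionistic and transitive modal logics of infinite branching, and separated EF from substitution Frege there. For some logics of bounded branching he obtained conditional separations [12].
- Jalali [10] transferred the lower bounds to all logics between the full Lambek calculus FL and a superintuitionistic logic of infinite branching.
- Akbar Tabatabai and Jalali [2] proved exponential size lower bounds for classical linear and affine logic with cut. Akbar Tabatabai [1] separated the EF systems of different intuitionistic substructural logics from one another.

These unconditional bounds go back to feasible versions of the disjunction property and to monotone circuit lower bounds. None covers a logic with the prelinearity axiom $(p\to q)\vee(q\to p)$. They therefore miss the fuzzy logics: monoidal t-norm logic MTL [6] and its extensions, such as Hájek's BL, product logic Π and Łukasiewicz logic Ł [8]. Nor can a lower bound for Ł be read off from its decision complexity, since Ł is coNP-complete [14].

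To my knowledge, no superpolynomial Frege lower bound was known for these logics. Also, no superpolynomial separation of Frege from EF was known for any of the standard modal, superintuitionistic or substructural logics. We prove results of both kinds. Throughout, proofs are dag-like and their formulas are unrestricted.

**Theorem 1.** *There are a constant $\varepsilon>0$ and explicit formulas $\Theta_n$ of size $O(n^2\log n)$ with the following property. Let $L$ be an axiomatic extension of MTL that does not prove $p^k\to p^{k+1}$ for any $k$, and let $F$ be a Frege system for $L$. Then:*

1. *$\Theta_n$ has proofs of size $n^{O(1)}$ in the extended Frege system over $F$;*
2. *for all large $n$, every $F$-proof of $\Theta_n$ has size greater than $2^{\varepsilon n}$.*

This covers MTL, involutive MTL, BL, Π, Ł, and the logic of every continuous t-norm other than the minimum. For derivations from hypotheses, prelinearity is not needed.

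**Theorem 2.** *There are explicit sets of formulas $\Gamma_n^+$ and formulas $B_n$, of polynomial size, with the following property. Let $L$ be a substructural logic contained in Ł or in Π, and let $F$ be a Frege system for $L$. Then $B_n$ has extended Frege derivations from $\Gamma_n^+$ of size $n^{O(1)}$. For all large $n$, every $F$-derivation of $B_n$ from $\Gamma_n^+$ has size greater than $2^{\varepsilon n}$, even if all theorems of $L$ may be used as axioms.*

Theorem 2 applies to $\mathrm{FL}$, $\mathrm{FL_e}$, $\mathrm{FL_{ew}}$, and multiplicative-additive linear and affine logic.

Among the extensions of Ł, Theorem 1 covers every case that can be settled without solving the classical problem.

**Proposition 3.** *Let $L$ be a consistent axiomatic extension of Ł that proves $p^k\to p^{k+1}$ for some $k$. A superpolynomial Frege lower bound for $L$ implies one for classical logic.*

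We do not obtain EF lower bounds for Ł. For logics without prelinearity, such as FL, our separation concerns only derivations from hypotheses.

**Idea of the proof.** The formulas express that a certain piecewise linear recursion is homogeneous: doubling its inputs $m$ times multiplies its output by $2^m$. An EF proof follows the doublings one at a time.

We construct a random valuation under which the hypotheses hold up to a tiny error $e$, while the conclusion has error $2^me$. One application of modus ponens at most doubles the error, so a derivation has to pass through intermediate errors. The gap lemma of Section 4 shows that a small formula almost never has an intermediate error. To handle tautologies, Section 5 uses this gap to treat all small errors as zero. This gives a truth assignment that respects each inference of a short proof but falsifies $\Theta_n$.

## 2. Preliminaries

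### Logics and proofs

A *substructural logic* is an axiomatic extension of FL. We write $\alpha\beta$ or $\alpha\cdot\beta$ for fusion, $\alpha\to\beta$ for $\alpha\backslash\beta$, and $\neg\alpha$ for $\alpha\to0$. The power $\alpha^k$ abbreviates a product of $k$ copies of $\alpha$. MTL is $\mathrm{FL_{ew}}$ plus prelinearity.

We use the following standard facts [6, 7].

- A rule is derivable in $L$ if and only if it is sound in all $L$-algebras. These are pointed residuated lattices, and a formula is true if its value is at least $1$.
- For an axiomatic extension of MTL, it suffices to consider the totally ordered $L$-algebras, called $L$-chains.
- MTL is axiomatized by finitely many axiom schemes and modus ponens.

As in [10], a *Frege system for $L$* is a finite set of schematic rules whose derivability relation is that of $L$. Axioms are rules without premises. EF also allows extension axioms $q\equiv\varphi$, where $q$ is a new variable that does not occur in the hypotheses or the conclusion. Size is the total number of symbols, with each variable counted as one symbol.

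Instances of a fixed derivable rule have derivations of linear size. Hence polynomial upper bounds do not depend on the choice of Frege system, and they pass to stronger logics.

### Two algebras

*Chang's algebra* $\mathbf C$ is an Ł-algebra with universe $\{0,1\}\times\mathbb N$; see [4]. The pair $(1,g)$ stands for $1-g\iota$ and the pair $(0,g)$ for $g\iota$, where $\iota$ is a positive infinitesimal. The operations are
$$xy=\max(0,x+y-1),\qquad x\to y=\min(1,1-x+y),$$
together with minimum and maximum. The constants are $1=(1,0)$ and $0=(0,0)$. The first coordinate of a result is computed classically, with fusion read as conjunction. The second coordinate is given by this table.

| arguments | $\cdot$ | $\to$ | $\wedge$ | $\vee$ |
|---|---|---|---|---|
| $(1,g),(1,g')$ | $g+g'$ | $(g'-g)^+$ | $\max(g,g')$ | $\min(g,g')$ |
| $(1,g),(0,g')$ | $(g'-g)^+$ | $g+g'$ | $g'$ | $g$ |
| $(0,g),(1,g')$ | $(g-g')^+$ | $0$ | $g$ | $g'$ |
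| $(0,g),(0,g')$ | $0$ | $(g-g')^+$ | $\min(g,g')$ | $\max(g,g')$ |

Let $\mathbf P$ be the subalgebra $\{2^{-g}:g\in\mathbb N\}\cup\{0\}$ of the standard product algebra. Write $2^{-g}$ as $(1,g)$ and $0$ as $(0,0)$. Then $\mathbf P$ has the same table, except that the entry is $0$ whenever the first coordinate of the result is $0$.

In both algebras, $\beta/\alpha$ is read as $\alpha\to\beta$. The constants $\top,\bot$, if present, are read as $1,0$.

### Terms

A *term* is built from variables and $0$ by $+$, unary $-$, and binary $\max$. We abbreviate $u^+=\max(u,0)$ and $\min(u,u')=-\max(-u,-u')$.

Fix $\mathbf A\in\{\mathbf C,\mathbf P\}$. To each formula $\varphi$ we assign a bit $\tau(\varphi)$ and a term $\varphi^\#$.

- $\tau(\varphi)$ is the classical value of $\varphi$ when all variables are true.
- $p^\#=p$ for a variable $p$, and $0^\#=1^\#=0$.
- $(\varphi\circ\psi)^\#$ is the table entry for $\circ$ and the bits $\tau(\varphi),\tau(\psi)$, with $\varphi^\#,\psi^\#$ substituted for $g,g'$.

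If each variable $p$ has value $(1,g_p)$ in $\mathbf A$, then $\varphi$ has value $(\tau(\varphi),\varphi^\#(\bar g))$. Each table entry uses each argument at most once, so $|\varphi^\#|=O(|\varphi|)$.

We also use the following observation.

**(T)** Let $Y$ be a finite subset of the lexicographically ordered group $\mathbb Q^r$. Some linear map $\mathbb Q^r\to\mathbb Q$ is integer-valued and strictly increasing on $Y\cup\{0\}$.

To see this, take $y\mapsto\sum_i y_iR^{r-i}$ for a large integer $R$ and clear denominators.

## 3. The formulas and their short EF proofs

Let $n\ge2$, and put
$$m=n\lceil\log_2n\rceil,\qquad M=2^m\ge n^n .$$
The variables are:

- $y_i$ and $x_{j,i}$, for $0\le i\le m$ and $1\le j\le n$;
- $a_j$ and $b_j$, for $1\le j<n$;
- $z_{jk}$, for $1\le k<j\le n$.

We write $a_0$ for $y_0$ and $b_0$ for $y_m$. For $1\le j\le n$ define
$$Q_j(\bar a)=a_0\cdot\prod_{0<k<j}(a_k\vee z_{jk}),\qquad A_j=x_{j,0}\to Q_j(\bar a),\qquad B_j=x_{j,m}\to Q_j(\bar b).$$

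Let $\Gamma_n$ consist of the following implications:
$$
\begin{array}{lll}
\text{(H1)}& y_i^2\to y_{i+1} & (0\le i<m),\\
\text{(H2)}& x_{j,i+1}\to x_{j,i}^2 & (1\le j\le n,\ 0\le i<m),\\
\text{(H3)}& a_j\to A_j & (1\le j<n),\\
\text{(H4)}& B_j\to b_j & (1\le j<n),\\
\text{(H5)}& x_{n,0}\to Q_n(\bar a).
\end{array}
$$
Let $\Gamma_n^+$ be $\Gamma_n$ together with $p\to1$ and $pq\to qp$ for all variables $p,q$ of $\Gamma_n$. Finally, put
$$\Theta_n=B_n\vee\bigvee_{(\alpha\to\beta)\in\Gamma_n}(\beta\to\alpha),$$
with disjunctions associated to the left. Its size is $O(nm+n^2)=O(n^2\log n)$.

**Lemma 4.**

(a) *In FL, $B_n$ has an EF derivation from $\Gamma_n^+$ of polynomial size.*

(b) *In MTL, $\Theta_n$ has an EF proof of polynomial size.*

*Proof.* (a) Write $\alpha\le\beta$ for the proof line $\alpha\to\beta$. Each step below is an instance of one of finitely many rules sound in all residuated lattices, applied to formulas of polynomial size.

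For $0\le j<n$, let $a_{j,0}$ be $a_j$, and introduce extension variables $a_{j,i+1}\equiv a_{j,i}^2$ for $i<m$. Let every $a_{n,i}$ be the constant $1$. Put $Q_{j,i}=Q_j(a_{0,i},\dots,a_{j-1,i})$.

Let $U$ consist of $1$, all the variables, and all subformulas of the $Q_{j,i}$. The properties "is at most $1$" and "commutes with $\gamma$" pass from two formulas to their product and their join. So in polynomially many steps we derive $\alpha\le1$ and $\alpha\beta\le\beta\alpha$ for all $\alpha,\beta\in U$.

If $a,z\le1$, then $(a\vee z)^2=a^2\vee az\vee za\vee z^2\le a^2\vee z$. Applying this factor by factor and using commutation gives
$$Q_{j,i}^2\le Q_{j,i+1}.$$

Next, for $1\le j\le n$, we derive
$$x_{j,i}\,a_{j,i}\le Q_{j,i}\tag{1}$$
by induction on $i$. The case $i=0$ follows from (H3) or (H5). The induction step is
$$x_{j,i+1}a_{j,i+1}\le x_{j,i}^2a_{j,i}^2\le(x_{j,i}a_{j,i})^2\le Q_{j,i}^2\le Q_{j,i+1}.$$

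From (H1) we derive $a_{0,i}\le y_i$ by induction on $i$, so $a_{0,m}\le b_0$. Suppose that $a_{k,m}\le b_k$ has been derived for all $k<j$. Then $Q_{j,m}\le Q_j(\bar b)$, and (1) gives $a_{j,m}\le B_j$. For $j<n$, (H4) now gives $a_{j,m}\le b_j$. For $j=n$ we obtain $1\le B_n$, and hence $B_n$.

(b) Carry out (a) in the modus ponens system for MTL. There, the members of $\Gamma_n^+\setminus\Gamma_n$ are instances of theorems. We derive $\varphi\vee\Theta_n$ for each line $\varphi$ in turn.

- For an axiom or an extension axiom, use disjunction introduction.
- For a hypothesis $\alpha\to\beta$ in $\Gamma_n$, use prelinearity and the fact that $\beta\to\alpha$ is a disjunct of $\Theta_n$.
- For modus ponens, use the rule $p\vee r,\ (p\to q)\vee r\vdash q\vee r$, which is sound in every MTL-chain.

We obtain $B_n\vee\Theta_n$, and hence $\Theta_n$. ∎

Substituting the definitions for the extension variables gives Frege proofs of $\Theta_n$ with polynomially many lines. The lower bound must therefore use the size of the lines.

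## 4. The gap lemma

### A random valuation

Order $G=\mathbb Z^{n+1}$ lexicographically, with basis $e_0\gg e_1\gg\dots\gg e_n>0$. Choose independent uniform bits $\sigma_{jk}$ for $1\le k<j\le n$, and put
$$X_j=e_0+\sum_{0<k<j}\sigma_{jk}e_k-e_j\qquad(1\le j\le n).$$
Assign nonnegative elements of $G$ to the variables by
$$v(y_i)=2^ie_0,\quad v(x_{j,i})=2^iX_j,\quad v(a_k)=e_k,\quad v(b_k)=Me_k,\quad v(z_{jk})=\sigma_{jk}Me_k .$$
All other variables get the value $0$. Extend $v$ to terms by evaluation in $G$.

We have $v((a_k\vee z_{jk})^\#)=\sigma_{jk}e_k$ and $v((b_k\vee z_{jk})^\#)=M\sigma_{jk}e_k$. Hence
$$v(Q_j(\bar a)^\#)=X_j+e_j,\quad v(Q_j(\bar b)^\#)=M(X_j+e_j),\quad v(A_j^\#)=e_j,\quad v(B_j^\#)=Me_j. \tag{2}$$
For $(\alpha\to\beta)\in\Gamma_n$ it follows that
$$v(\beta^\#)-v(\alpha^\#)=\begin{cases}0&\text{for (H1)–(H4)},\\ e_n&\text{for (H5)}.\end{cases}\tag{3}$$

Write $v_k(t)$ for the coefficient of $e_k$ in $v(t)$, and put $v_{\le k}(t)=(v_0(t),\dots,v_k(t))$. Call $(\sigma_{jk})_{j>k}$ the *$k$-th column*. Let $\mathcal F_k$ be the σ-algebra generated by columns $1,\dots,k$, with $\mathcal F_0$ trivial.

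For every term $t$, the prefix $v_{\le k}(t)$ is $\mathcal F_k$-measurable. Indeed, this holds for variables, and projection onto an initial segment of the coordinates preserves $+$, $-$ and $\max$.

### Balancing

Call a term *reduced* if $\max$ occurs in it only in the form $u^+$. The next lemma is the usual balancing argument, as in Brent [3].

**Lemma 5.** *Every term of size $s\ge2$ is equivalent, in all totally ordered abelian groups, to a reduced term of depth $O(\log s)$.*

*Proof.* Treat $\min$ as primitive and push all minus signs to the leaves. This gives a binary tree over $+,\max,\min$ with $r\le s$ leaves. If $r\ge2$, choose a subterm $u$ with between $r/3$ and $2r/3$ leaves.

Going up from $u$ to the root, keep the current subterm in the form
$$\min(\max(u+t_1,t_2),t_3).$$
Start with $(t_1,t_2,t_3)=(0,-\infty,+\infty)$. These initial entries are placeholders, which have no leaves and are simplified away. If the next operation has the sibling $t'$ as its other argument, the triple becomes
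$$
\begin{array}{ll}
(t_1+t',\ t_2+t',\ t_3+t')&\text{for }+,\\
(t_1,\ \max(t_2,t'),\ \max(t_3,t'))&\text{for }\max,\\
(t_1,\ t_2,\ \min(t_3,t'))&\text{for }\min.
\end{array}
$$
At the root, each of $u,t_1,t_2,t_3$ has at most $2r/3$ leaves. Recursion gives depth $O(\log s)$.

Finally, replace $\max(u,u')$ by $u'+(u-u')^+$ and $\min(u,u')$ by $u-(u-u')^+$. This multiplies the depth by a constant. ∎

### Shallow terms avoid intermediate values

For an integer $r$, let $\|r\|$ be the distance from $r$ to the nearest multiple of $M$. This function is even and satisfies the triangle inequality.

**Lemma 6 (gap lemma).** *If $t$ is a reduced term of depth at most $d$, then*
$$\Pr\Big[\,v_{\le n-1}(t)=0\ \text{ and }\ \|v_n(t)\|>(2n+1)^{d+1}\Big]\le3^{d+1}(2/3)^n .$$

*Proof.* For $c\in\mathbb Z^n$ and $1\le k\le n$, let
$$\ell_k(c)=-c_k+\sum_{j>k}c_j\sigma_{jk}.$$
This is the coefficient of $e_k$ in $\sum_jc_jX_j$.

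A *predictor for $t$ with error $K$* consists of a stopping time $T\in\{0,\dots,n\}$ for $(\mathcal F_k)$ and an $\mathcal F_T$-measurable vector $c\in\mathbb Z^n$ such that, for every outcome,
$$\|v_k(t)-\ell_k(c)\|\le K\qquad\text{whenever }T<k\le n.\tag{4}$$
In words, a predictor reads some initial columns, stops, and names a linear form that describes all later coordinates up to a small error modulo $M$. Its *cost* is $\mathbb E[(3/2)^T]$.

**Claim.** *Let $(T,c)$ be a predictor for $t$ with error $K$. There is a stopping time $T'$ with $T\le T'\le n$ and $\mathbb E[(3/2)^{T'}]\le3\,\mathbb E[(3/2)^T]$ such that*
$$v_{\le T'}(t)=0\quad\Longrightarrow\quad\|v_k(t)\|\le(2n+1)K\ \text{ for all }k>T'.\tag{5}$$

*Proof of the claim.* Let $J$ be the largest $j$ with $\|c_j\|>2K$, or $0$ if there is none. It is $\mathcal F_T$-measurable. Define the stopping time
$$T'=\min\{k\ge T:\ k\ge J\ \text{ or }\ v_{\le k}(t)\ne0\}.$$

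If $v_{\le T'}(t)=0$, then $T'\ge J$. For $k>T'$, all of $\|c_k\|,\dots,\|c_n\|$ are then at most $2K$. Thus $\|\ell_k(c)\|\le2nK$, and (4) gives (5).

To bound the cost, fix columns $1,\dots,k-1$ in such a way that $T<k<J$. These columns determine $T$, $c$ and $J$. Fix also all bits of column $k$ except $\sigma_{Jk}$. The two possible values of $\ell_k(c)$ differ by $c_J$, so at least one satisfies $\|\ell_k(c)\|>K$. For that value, (4) forces $v_k(t)\ne0$. Hence, on the event $T<k<J$,
$$\Pr[v_k(t)=0\mid\mathcal F_{k-1}]\le\tfrac12 .$$

The event $T'>T+r$ implies that $T+r<J$ and $v_{T+1}(t)=\dots=v_{T+r}(t)=0$. Its probability given $\mathcal F_T$ is therefore at most $2^{-r}$. Consequently
$$\mathbb E\big[(3/2)^{T'-T}\mid\mathcal F_T\big]\le1+\tfrac12\sum_{r\ge0}(3/2)^r2^{-r}=3 .$$
This proves the claim.

We now show by induction that every reduced term of depth at most $d$ has a predictor with error $(2n+1)^d$ and cost at most $3^d$.

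*Variables and $0$.* Take $T=0$. For $x_{j,i}$, let $c$ be $2^i$ times the $j$-th unit vector, which predicts exactly. In all other cases take $c=0$. This gives error $1$, since each coordinate with $k\ge1$ is $0$, $1$ or $M$.

*Negation.* Replace $c$ by $-c$.

*Sum.* Take the maximum of the two stopping times and the sum of the two vectors. The errors add, and the cost is at most the sum of the two costs.

*Positive part.* Let $(T,c)$ be a predictor for $u$ with error $K$, and take $T'$ from the claim. Put $c'=c$ if $v_{\le T'}(u)$ is lexicographically positive, and $c'=0$ otherwise. If this prefix is positive, then $v(u^+)=v(u)$. If it is negative, then $v(u^+)=0$. If it is zero, then $v(u^+)\in\{0,v(u)\}$ and (5) applies. So $(T',c')$ is a predictor for $u^+$ with error $(2n+1)K$ and at most three times the cost.

This completes the induction. Apply the claim once more, to the predictor for $t$. By (5), the event in the lemma implies $T'=n$. By Markov's inequality,
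$$\Pr[T'=n]\le3^{d+1}(2/3)^n.\qquad∎$$

## 5. The lower bound

**Theorem 7.** *There is an absolute constant $\varepsilon>0$ with the following property. Let $\mathbf A\in\{\mathbf C,\mathbf P\}$, and let $F$ be a finite set of schematic rules sound in $\mathbf A$. For all large $n$:*

(a) *every $F$-proof of $\Theta_n$ has size greater than $2^{\varepsilon n}$;*

(b) *every $F$-derivation of $B_n$ from $\Gamma_n$ and arbitrary formulas valid in $\mathbf A$ has size greater than $2^{\varepsilon n}$.*

We construct an assignment that agrees with a genuine model on each single inference. This general strategy is familiar from lower bounds for bounded-depth Frege systems; see [13].

*Proof.* Suppose that $\pi$ is a derivation as in (a) or (b), of size $s\le2^{\varepsilon n}$. Let $\Sigma$ be the set of all subterms of the terms $\varphi^\#$, where $\varphi$ ranges over all subformulas occurring in $\pi$. Then $\Sigma$ has $O(s)$ members, each of size $O(s)$.

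**Step 1: fixing the random bits.** A *short sum* is a sum of at most three terms $\pm t$ with $t\in\Sigma$. There are $O(s^3)$ short sums. By Lemma 5, each is equivalent to a reduced term of depth at most $d=O(\log s)$. All these implied constants are absolute.

Choose $\varepsilon\le1/30$ so small that $d+1\le n/10$ for large $n$, and put $K=(2n+1)^{n/10}$. By Lemma 6, the probability that the event of that lemma occurs for some short sum is at most
$$O\big(2^{n/10}\,3^{n/10}\,(2/3)^n\big)=o(1).$$
So we can fix the bits $\sigma_{jk}$ in such a way that every short sum $t$ satisfies
$$v(t)\in\mathbb Ze_n\quad\Longrightarrow\quad\|v_n(t)\|\le K.\tag{6}$$
Since $M\ge n^n$, we have $K/M\to0$.

**Step 2: a new sign function.** Call a term $t$ *negligible* if $v(t)=re_n$ with $|r|<M/2$.

Assign an integer $\delta(p)$ to each variable $p$. We require $\delta(p)=0$ if $p$ is some $z_{jk}$ or does not occur in $\Theta_n$. The other values are chosen in Step 5. Extend $\delta$ to terms, and define a sign $\operatorname{sg}(t)\in\{-1,0,1\}$, by simultaneous recursion:
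$$\operatorname{sg}(t)=\begin{cases}\text{the sign of }\delta(t)&\text{if }t\text{ is negligible},\\ \text{the sign of }v(t)&\text{otherwise},\end{cases}$$
$$\delta(0)=0,\qquad\delta(u+u')=\delta(u)+\delta(u'),\qquad\delta(-u)=-\delta(u),$$
$$\delta(\max(u,u'))=\begin{cases}\delta(u)&\text{if }\operatorname{sg}(u-u')\ge0,\\ \delta(u')&\text{otherwise}.\end{cases}$$
The recursion is well founded because $\delta(u-u')=\delta(u)-\delta(u')$. Every variable $p$ has $\operatorname{sg}(p)\ge0$: either $p$ is not negligible and $v(p)>0$, or $v(p)$ and $\delta(p)$ are both zero.

**Step 3: local models.** A *local model* on $S\subseteq\Sigma$ is a map $h:S\to\mathbb Z$ such that:

- $h(t)$ has sign $\operatorname{sg}(t)$ for each $t\in S$;
- $h$ respects $0,+,-,\max$ whenever a term and its immediate subterms all lie in $S$.

**Claim.** *Fix $q$. If $n$ is large enough in terms of $q$, then every $S\subseteq\Sigma$ with $|S|\le q$ has a local model.*

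Write $S=\{t_1,\dots,t_r\}$. For $w\in\mathbb Z^r$ with $\sum_i|w_i|\le3$, let $t_w$ be the short sum $\sum_iw_it_i$. Let $W$ be the set of those $w$ for which $v(t_w)\in\mathbb Ze_n$. By (6), for $w\in W$ we can write
$$v_n(t_w)=M\rho_w+\kappa_w,\qquad\rho_w\in\mathbb Z,\quad|\kappa_w|\le K.$$

For fixed $q$ there are only finitely many possible sets $W$. So there is $D\ge2$, depending only on $q$, such that the linear dependencies $\sum_{w\in W}\lambda_ww=0$ are spanned over $\mathbb Q$ by integer dependencies with $\sum_w|\lambda_w|\le D$. Take $n$ so large that $DK<M$.

For each of these spanning dependencies,
$$M\sum_w\lambda_w\rho_w=-\sum_w\lambda_w\kappa_w .$$
The right side has absolute value less than $M$, so $\sum_w\lambda_w\rho_w=0$. Hence the linear system $w\cdot\xi=\rho_w$ $(w\in W)$ has a solution $\xi\in\mathbb Q^r$.

In the lexicographically ordered group $\mathbb Q^{n+1}$, put $h_0(t_i)=(v_{\le n-1}(t_i),\xi_i)$. For every $w$ with $\sum_i|w_i|\le3$ we have:

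**(∗)** If $t_w$ is negligible, then $\sum_iw_ih_0(t_i)=0$. Otherwise $\sum_iw_ih_0(t_i)$ has the same nonzero sign as $v(t_w)$.

For $w\notin W$, this holds because the first $n$ coordinates of the two vectors agree and are not all zero. For $w\in W$, the sum is $(0,\dots,0,\rho_w)$, and (∗) follows from $K<M/2$.

Now put $h(t)=(h_0(t),\delta(t))\in\mathbb Q^{n+2}$, again ordered lexicographically. By (∗), for $t,u,u'\in S$, the sign of $h(t)$ is $\operatorname{sg}(t)$, and the sign of $h(u)-h(u')$ is $\operatorname{sg}(u-u')$. It remains to check the operations.

If $t=u+u'$, then $v(t-u-u')=0$. By (∗) and the definition of $\delta$, we get $h(t)=h(u)+h(u')$. The cases $t=0$ and $t=-u$ are the same.

Let $t=\max(u,u')$, and suppose $\operatorname{sg}(u-u')\ge0$. Then $h(u)\ge h(u')$ and $\delta(t)=\delta(u)$. Either $v(t)=v(u)$, or $v(t)=v(u')>v(u)$. In the second case $u-u'$ must be negligible. In both cases $t-u$ is negligible, so $h_0(t)=h_0(u)$ by (∗). Thus $h(t)=h(u)=\max(h(u),h(u'))$. The case $\operatorname{sg}(u-u')<0$ is symmetric.

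Composing $h$ with a map given by (T) makes it integer-valued. This proves the claim.

**Step 4: inferences preserve acceptance.** Call a subformula $\varphi$ of $\pi$ *accepted* if $\tau(\varphi)=1$ and $\operatorname{sg}(\varphi^\#)=0$.

For a compound subformula $\varphi\circ\psi$, let $S(\varphi\circ\psi)\subseteq\Sigma$ consist of $\varphi^\#$, $\psi^\#$, $(\varphi\circ\psi)^\#$, and the intermediate terms of the table entry. This set has bounded size. In any local model $h$ on a set containing it, $h((\varphi\circ\psi)^\#)$ equals the table entry evaluated at $h(\varphi^\#)$ and $h(\psi^\#)$.

Table entries are nonnegative on nonnegative arguments. By Step 3 and induction on $\varphi$, we therefore have $\operatorname{sg}(\varphi^\#)\ge0$ for every subformula $\varphi$ of $\pi$. So whenever a local model $h$ is defined at $\varphi^\#$, the pair
$$\hat h(\varphi)=(\tau(\varphi),h(\varphi^\#))$$
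is an element of $\mathbf A$. For $\mathbf A=\mathbf P$ we also use here that $\varphi^\#$ is the term $0$ when $\tau(\varphi)=0$. Moreover, $\varphi$ is accepted if and only if $\hat h(\varphi)$ is the element $1$ of $\mathbf A$.

Consider an inference of $\pi$, obtained from a rule of $F$ by a substitution $\theta$. Let $S$ contain $(\theta\chi)^\#$ for every subformula $\chi$ of the rule, and also $S(\theta\chi)$ for every compound $\chi$. The size of $S$ is bounded in terms of $F$, so $S$ has a local model $h$ for large $n$.

The map $\chi\mapsto\hat h(\theta\chi)$ is an evaluation of the rule in $\mathbf A$. The rule is sound in $\mathbf A$. Hence, if the premises of the inference are accepted, so is its conclusion. In particular, all instances of axioms of $F$ in $\pi$ are accepted.

**Step 5: the contradiction.** For (b), take $\delta=0$ on all variables, so that $\delta=0$ on all terms. By (3), every member of $\Gamma_n$ occurring in $\pi$ is accepted.

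If $\varphi$ is valid in $\mathbf A$, then $\tau(\varphi)=1$ and $\varphi^\#$ vanishes under all assignments in $\mathbb N$. Applying (T) to the values of its subterms gives $v(\varphi^\#)=0$. So the valid formulas in $\pi$ are accepted too.

By Step 4, $B_n$ is accepted. But $v(B_n^\#)=Me_n$ by (2), so $\operatorname{sg}(B_n^\#)=1$. This is a contradiction.

For (a), put $\delta(y_i)=1$ for all $i$. Then, for $j=1,\dots,n$ in turn, set
$$\delta(x_{j,0})=\delta(Q_j(\bar a)^\#)+1,\qquad\delta(x_{j,i+1})=2\delta(x_{j,i})+1,$$
and, if $j<n$,
$$\delta(a_j)=\delta(A_j^\#)+1,\qquad\delta(b_j)=\delta(B_j^\#)-1.$$
Each right side depends only on values already chosen.

For every $(\alpha\to\beta)\in\Gamma_n$ we now have $\delta(\alpha^\#-\beta^\#)=1$. By (3), the term $\alpha^\#-\beta^\#$ is negligible. It follows that $(\beta\to\alpha)^\#=(\alpha^\#-\beta^\#)^+$ has $\operatorname{sg}=1$. As before, $\operatorname{sg}(B_n^\#)=1$.

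Thus every disjunct $\varphi$ of $\Theta_n$ has $\tau(\varphi)=1$ and $\operatorname{sg}(\varphi^\#)=1$. The minimum of two positive integers is positive. Applying a local model to each successive disjunction therefore gives $\operatorname{sg}(\Theta_n^\#)=1$.

So $\Theta_n$ is not accepted, although by Step 4 every line of $\pi$ is accepted. This is a contradiction. ∎

**Proof of Theorem 2.** The upper bound is Lemma 4(a). Since $L$ is contained in Ł or Π, one of $\mathbf C,\mathbf P$ is an $L$-algebra. The rules of $F$ are sound in that algebra, and the theorems of $L$ are valid in it. Apply Theorem 7(b). ∎

## 6. The logics covered

Lemma 4(b) and Theorem 7(a) already prove Theorem 1 for all logics between MTL and Ł or Π. The general case needs an algebraic fact. It may be known, and we include a proof.

**Lemma 8.** *Let $L$ be an axiomatic extension of MTL that does not prove $p^k\to p^{k+1}$ for any $k$. Then $\mathbf C$ or $\mathbf P$ is an $L$-algebra.*

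*Proof.* By chain completeness and first-order compactness, some $L$-chain $\mathbf D$ has an element $a$ with $1>a>a^2>\cdots$. Put $u_k=\neg(a^k)$. Then $0=u_0\le u_1\le\cdots$. Also $u_k<a^l$ for all $k,l$, since $a^{k+l}\ne0$.

In $\mathbf D^{\mathbb N}$, the sequences bounded below by some fixed power of $a$ form a filter. The quotient $\mathbf E$ by this filter is an $L$-algebra. It identifies $(x_i)$ and $(y_i)$ exactly when there is $r$ such that $a^rx_i\le y_i$ and $a^ry_i\le x_i$ for all $i$. Define
$$f(1,g)=[(a^{gi})_{i\in\mathbb N}],\qquad f(0,g)=[(u_{gi})_{i\in\mathbb N}].$$

This map preserves the constants and the order. Hence it preserves $\wedge$, $\vee$, and every implication $x\to y$ with $x\le y$. In $\mathbf D$ we have
$$a^ka^l=a^{k+l},\qquad a^k\to u_l=u_{k+l},\qquad u_ku_l=0,\qquad a^ku_l=0\quad(l\le k).$$
For $l>k$, residuation and totality of the order give
$$a^{l-k}\le(a^k\to a^l)<a^{l-k-1}.$$
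So $a^k\to a^l$ agrees with $a^{l-k}$ up to one factor of $a$. Such differences disappear in $\mathbf E$.

*Case 1: the sequence $(u_k)$ is strictly increasing.* Then $a^{l-1}u_l\ne0$ for all $l\ge1$. For $l>k$ this gives
$$a^{l-k}\le(u_l\to u_k)<a^{l-k-1},\qquad a\,u_{l-k}\le u_{l-k-1}<a^ku_l\le u_{l-k}.$$
Every entry of the table for $\mathbf C$ now holds up to one factor of $a$. So $f:\mathbf C\to\mathbf E$ is a homomorphism.

*Case 2: $u_r=u_{r+1}$ for some $r$.* Since $u_{k+1}=a\to u_k$, we have $u_k=u_r$ for all $k\ge r$. Thus $a^ru_k=0$ for all $k$, and $f(0,g)=0$ for all $g$. The restriction of $f$ to the universe of $\mathbf P$ is then a homomorphism $\mathbf P\to\mathbf E$.

In both cases $f(1,1)\ne1$, because the powers of $a$ strictly decrease. As $(1,1)$ is the largest element below $1$, only $1$ is mapped to $1$. The homomorphism is therefore an embedding. ∎

**Proof of Theorem 1.** The upper bound is Lemma 4(b). By Lemma 8, the rules of $F$ are sound in $\mathbf C$ or in $\mathbf P$. Apply Theorem 7(a). ∎

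For Łukasiewicz logic, even admissible rules that are not derivable do not help.

**Corollary 9.** *Let $F$ be any finite set of schematic rules that proves exactly the tautologies of Ł. For all large $n$, every $F$-proof of $\Theta_n$ has size greater than $2^{\varepsilon n}$.*

*Proof.* By Theorem 7, it suffices to show that $F$ is sound in $\mathbf C$. Suppose that a rule fails under an evaluation $p\mapsto(\tau_p,g_p)$.

Let $r$ be a variable and put $\eta=r\wedge(\neg r)^k$. In the standard algebra $[0,1]$, the range of $\eta$ is $[0,1/(k+1)]$. Substitute $(\neg\eta)^{g_p}$ for $p$ if $\tau_p=1$, and the negation of this formula if $\tau_p=0$.

Take $k$ large. By induction, a subformula of the rule with value $(1,g)$ in $\mathbf C$ becomes a formula with value $1-g\eta$ in $[0,1]$. One with value $(0,g)$ becomes a formula with value $g\eta$. So the premises become tautologies and the conclusion does not. Then $F$ proves a non-tautology, a contradiction. ∎

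The lower bound also holds in the traditional language $\{\to,\neg\}$. Define $\alpha\beta$ as $\neg(\alpha\to\neg\beta)$ and $\alpha\vee\beta$ as $(\alpha\to\beta)\to\beta$. Since its long disjunction is associated to the left, $\Theta_n$ grows only by a constant factor. A proof of the translated formula yields a proof of $\Theta_n$ in the full language with polynomial overhead.

**Proof of Proposition 3.** This is the usual reduction of a finite-valued logic to classical logic; compare the treatment of tabular logics in [11].

We use two standard facts [4]. First, the nontrivial Ł-chains satisfying $p^k\to p^{k+1}$ are, up to isomorphism, the chains $\{0,1/r,\dots,1\}$ with $r\le k$. Let $V$ be the union of those that are $L$-algebras. Second, by McNaughton's theorem, for each $c\in V$ there is a formula $J_c(p)$ with value $1$ at $c$ and value $0$ elsewhere on $V$.

Assume that classical Frege is polynomially bounded, and let $\varphi$ be a theorem of $L$. Take Boolean variables $q_{\psi,c}$, for subformulas $\psi$ of $\varphi$ and $c\in V$, meaning "$\psi$ has value $c$". Let $\Delta$ be the set of clauses saying that:

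- each subformula has exactly one value;
- no list of at most $|V|$ subformulas takes values that fail to lie in a common $L$-chain;
- the values respect the truth tables.

These clauses have bounded width, and there are polynomially many of them. They classically imply $q_{\varphi,1}$. So $q_{\varphi,1}$ has a classical Frege derivation from $\Delta$ of polynomial size.

Substitute $J_c(\psi)$ for $q_{\psi,c}$ in this derivation. Each clause of $\Delta$ becomes an instance of one of finitely many theorems of $L$. For each subformula $\chi$ of the classical derivation, the substituted formula $\chi\vee\neg\chi$ has a short proof in $L$, by induction on $\chi$. Each classical rule becomes derivable in $L$ once the premises $p\vee\neg p$ are added for its variables.

We thus obtain a Frege proof of $J_1(\varphi)$ in $L$ of polynomial size. The derivable rule $J_1(p)\vdash p$ gives $\varphi$. So Frege systems for $L$ are polynomially bounded. ∎
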